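\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Tpiv}{T_{\mathrm{piv}}}
\newcommand{\lambdacrit}{\lambda_{\mathrm{crit}}}
\newcommand{\bigmid}{\;\big\vert\;}

\title[Fixed points of tree automata]{Interpreting fixed points of tree automata:\\ a proof by generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A recursive rule that sorts trees into two states gives a fixed-point equation for the law of the state of a Galton--Watson tree. Johnson, Podder, and Skerman proved that a solution comes from an actual classification of trees exactly when its pivot tree is subcritical or critical. We give a short proof. The squared Fourier coefficients of the rule define a child distribution whose mean is the growth rate of the pivot tree. The fraction of the variance of the root's state that $n$ levels of the tree leave unexplained equals the probability that a branching process with this child distribution reaches generation $n$. The theorem is therefore a case of the classical extinction criterion, and it needs no moment assumption.
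\end{abstract}

\maketitle

\section{Introduction}

If a branching process has offspring generating function $\varphi$, then it is extinct by generation $n$ with probability $\varphi^{\circ n}(0)$, where $\varphi^{\circ n}$ is the $n$th iterate. Unless $\varphi$ is the identity, these probabilities tend to $1$ exactly when $\varphi'(1)\leq 1$. This paper shows that the same fact settles a question about recursions on random trees that appears to be much harder.

Suppose that a set of trees contains a tree precisely when it contains at least two of the subtrees hanging from the root. The probability $p$ that a Galton--Watson tree with child distribution $\Poi(\lambda)$ lies in such a set must satisfy
\begin{equation}\label{eq:two}
  p=1-e^{-\lambda p}(1+\lambda p).
\end{equation}
Above $\lambdacrit\approx 3.35$ there are three solutions. The smallest belongs to the empty set, and the largest to the set of trees with an infinite binary subtree at the root. Spencer asked whether any set belongs to the middle one. Johnson, Podder, and Skerman \cite{JPS} showed that none does, as a consequence of a criterion covering every two-state rule. They prove one direction of the criterion with an influence inequality of Kahn--Kalai--Linial type. For the other, they use a spine decomposition to compare two measures on coloured trees.

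\subsection{Summary of the proof}
We rename the two states as real numbers so that the fixed point has mean $0$ and variance $1$. We then write the rule as a polynomial that is affine in each variable. Given independent centred inputs of variance $s$, this polynomial returns an output of variance $\varphi(s)$, and $\varphi$ turns out to be a probability generating function. The conditional mean of the root's state given $n$ levels of the tree is obtained by feeding zeros into level $n$, so its variance is $\varphi^{\circ n}(0)$. The tree determines the state exactly when this tends to $1$. As $\varphi'(1)$ is the expected number of pivotal children, the extinction criterion gives both directions at once, including the critical case.

\subsection{Notation}
Let $\Tt$ be the space of locally finite, ordered, rooted trees, with its Borel $\sigma$-algebra. For $t\in\Tt$, write $t(v)$ for the subtree rooted at $v$, and $t|_n$ for levels $0,\ldots,n$ of $t$. Level $n$ is denoted by $L_n(t)$ and its size by $\ell_n(t)$. Throughout, $T$ is a Galton--Watson tree with child distribution $\chi$. Its root $R$ has $K$ children, whose subtrees are $T_1,\ldots,T_K$. As in \cite{JPS}, we assume that $\P[K\geq 2]>0$.

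\subsection{Automata, fixed points, and interpretations}
The definitions here and in the next subsection are those of \cite{JPS}. Let $\Sigma$ be a finite set of states, also called colours. A \emph{tree automaton} is a family of symmetric maps $A_k\colon\Sigma^k\to\Sigma$ for $k\geq0$. A colouring of a tree is \emph{compatible} if every vertex whose children have colours $x_1,\ldots,x_k$ has colour $A_k(x_1,\ldots,x_k)$.

A probability measure $\nu$ on $\Sigma$ is a \emph{fixed point} if $A_K(X_1,\ldots,X_K)\sim\nu$ when the $X_i$ are i.i.d.\ with law $\nu$ and independent of $K$. We fix such a $\nu$ and, as in \cite{JPS}, take it to have full support. An \emph{interpretation} of $\nu$ is a measurable map $\iota\colon\Tt\to\Sigma$ such that $\iota(T)\sim\nu$ and the colouring $v\mapsto\iota(T(v))$ is almost surely compatible. The fixed point is \emph{interpretable} if it has an interpretation and \emph{rogue} otherwise.

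\subsection{The random state tree and the pivot tree}
The \emph{random state tree} is the coloured tree $(T,\omega)$ with the following properties:
\begin{enumerate}[(i)]
  \item $T$ is Galton--Watson with child distribution $\chi$;
  \item for each $n$, given $T|_n$, the colours on $L_n(T)$ are i.i.d.\ with law $\nu$;
  \item $\omega$ is almost surely compatible.
\end{enumerate}
These properties prescribe the law of the first $n$ coloured levels for every $n$. The prescriptions are consistent because $\nu$ is a fixed point. By Kolmogorov's extension theorem, $(T,\omega)$ exists and is unique in law.

Let $B_v$ be the set of colours $\gamma$ such that giving $v$ the colour $\gamma$, and then recomputing the colours of its ancestors, changes the colour of $R$. The vertex $v$ is \emph{pivotal} if $B_v\neq\varnothing$. The pivotal vertices form the \emph{pivot tree} $\Tpiv$ (with maximal target set, in the terminology of \cite{JPS}).

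With types $(\omega(v),B_v)$, the pivot tree is multitype Galton--Watson. Indeed, given the first $n$ coloured levels, (ii) and (iii) show that the vertices $v\in L_n(T)$ have independent coloured families, with laws depending only on $\omega(v)$. The children's colours and $B_v$ then determine the children's types. The pivot tree is \emph{subcritical}, \emph{critical}, or \emph{supercritical} according as its mean matrix has spectral radius less than, equal to, or greater than $1$. If the matrix has infinite entries, we take the supremum of the spectral radii of its finite truncations.

When $|\Sigma|=2$, the type of a pivotal vertex amounts to its colour, and the mean matrix is
\[
  M_{ab}=\E\bigl[\text{number of pivotal children of $R$ with colour $b$}\bigmid \omega(R)=a\bigr].
\]

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $|\Sigma|=2$. Then $\nu$ is interpretable if and only if its pivot tree is subcritical or critical. The interpretation is then unique up to null sets.
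\end{thm}

This is \cite[Theorem~1.7 and Proposition~1.6]{JPS}, without the assumption made there that $\chi$ has a finite logarithmic moment. We also give a proof, in a few lines, of the companion result \cite[Theorem~1.8]{JPS}.

\begin{thm}\label{thm:many}
For any finite $\Sigma$, if the pivot tree is subcritical, then $\nu$ is interpretable.
\end{thm}

No result of \cite{JPS} is used in the proofs.

\subsection{Connections to other work}
As observed in \cite{JPS}, interpretability is an instance of \emph{endogeny} in the sense of Aldous and Bandyopadhyay \cite{AB}. The usual test for endogeny is bivariate uniqueness \cite{AB,MSS}, which concerns two colourings of the same tree.

The closest precedent for our argument is Warren's theorem \cite{Warren} on finite-state recursions on the binary tree. He decomposes the root variable orthogonally over subsets of level $n$, and he is guided by an analogy between the resulting spectral measure and a generation size in a branching process. His supercritical case rests on the closability of a quadratic form, and his critical case requires extra hypotheses. Our point is that for two states the analogy is an identity, valid for every child distribution, so that these cases need no separate treatment.

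Criteria of the same form were also known for particular two-state rules. Jacka and Sheehan \cite{JS} treat the rule $1-\prod_i x_i$. The idea of following the second moment of the conditional mean given the tree appears in their paper, although they obtain nonendogeny from Warren's theorem and a truncation. Martin and Stasi\'nski \cite{MS} treat minimax rules by bivariate uniqueness.

The Fourier identities that we use are the standard formulas for noise stability and total influence \cite[Chapters~2 and~8]{OD}. It is also familiar from examples such as iterated majority that composing a balanced Boolean function with itself iterates its noise stability, so that its spectrum branches; see \cite{GS,OD} for this circle of ideas. Fourier expansions are used in a related way in \cite{SSVMA} to study the stability of random Boolean networks. Our contribution is to apply these ideas to obtain Proposition~\ref{prop:identity}, and with it Theorem~\ref{thm:main}.

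\subsection{Outline}
Section~\ref{sec:found} contains three elementary lemmas, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:many} proves Theorem~\ref{thm:many}. We return to Spencer's question in Section~\ref{sec:app} and close with a question of our own in Section~\ref{sec:further}.

\section{Foundational properties}\label{sec:found}

The names of the colours do not matter, so we may regard $\Sigma$ as a subset of $\RR$. Define
\[
  e_n=\E\Bigl[\bigl(\omega(R)-\E\bigl[\omega(R)\bigmid T|_n\bigr]\bigr)^2\Bigr],
  \qquad
  m=\E\,\ell_1(\Tpiv)\in[0,\infty].
\]
The first two lemmas express the two sides of Theorem~\ref{thm:main} in terms of these numbers. Their counterparts in \cite{JPS} are Propositions~2.2 and~2.6(a).

\begin{lemma}\label{lem:interp}
The fixed point $\nu$ is interpretable if and only if $e_n\to0$. Any two interpretations of $\nu$ agree almost everywhere.
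\end{lemma}

\begin{proof}
By L\'evy's upward theorem and bounded convergence, $e_n$ converges to $\E[(\omega(R)-\E[\omega(R)\mid T])^2]$. So $e_n\to0$ if and only if there is a measurable $\iota\colon\Tt\to\Sigma$ with
\begin{equation}\label{eq:endog}
  \omega(R)=\iota(T)\quad\text{a.s.}
\end{equation}
We show that \eqref{eq:endog} holds exactly when $\iota$ is an interpretation of $\nu$, which proves both claims.

Assume \eqref{eq:endog}. Then $\iota(T)\sim\nu$. Given that a vertex $v$ is present in $T$, the coloured subtree at $v$ inherits (i)--(iii), so it is a copy of $(T,\omega)$. There are countably many possible vertices, so almost surely $\iota(T(v))=\omega(v)$ for all $v$. This colouring is compatible.

Conversely, let $\iota$ be an interpretation of $\nu$. Given $T|_n$, the subtrees rooted at level $n$ are independent copies of $T$, so the colouring $v\mapsto\iota(T(v))$ satisfies (i)--(iii). Hence $(T,\omega(R))$ has the same law as $(T,\iota(T))$, which gives \eqref{eq:endog}.
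\end{proof}

\begin{lemma}\label{lem:radius}
If $|\Sigma|=2$, then the spectral radius of $M$ is $m$.
\end{lemma}

\begin{proof}
Given $K$, whether a child of $R$ is pivotal depends only on the colours of its siblings, and so it is independent of the child's own colour. Therefore
\[
  \sum_{a}\nu(a)M_{ab}=m\,\nu(b)\qquad\text{for each $b\in\Sigma$.}
\]
If $m<\infty$, then $M$ is similar to the nonnegative matrix $\bigl(\nu(a)M_{ab}/\nu(b)\bigr)$, whose column sums all equal $m$. Its spectral radius is thus $m$. If $m=\infty$, then each column of $M$ has an infinite entry. So a diagonal entry is infinite or both off-diagonal entries are, and the spectral radius is infinite in either case.
\end{proof}

The third lemma is the classical extinction criterion \cite[Chapter~I]{AN}. We include the usual proof.

\begin{lemma}\label{lem:ext}
Let $\varphi(s)=\sum_{j\geq0}w_js^j$ be a probability generating function with $w_1\neq1$, and let $\mu=\sum_j jw_j\in[0,\infty]$. Then $\varphi^{\circ n}(0)\to1$ if and only if $\mu\leq1$.
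\end{lemma}

\begin{proof}
The iterates increase to a fixed point of $\varphi$ in $[0,1]$. For $0\leq s<1$,
\[
  \frac{1-\varphi(s)}{1-s}=\sum_{j\geq1}w_j(1+s+\cdots+s^{j-1}).
\]
If $\mu>1$, the sum exceeds $1$ for some $s<1$. Then $\varphi(s)<s$, and the iterates never pass $s$. If $\mu\leq1$, the sum is less than $1$ for every $s<1$: it is less than $\mu$ if $w_j>0$ for some $j\geq2$, and it equals $w_1<1$ otherwise. In this case $1$ is the only fixed point.
\end{proof}

\section{Two states}\label{sec:proof}

Let $\nu$ have masses $p$ and $q=1-p$, and name the corresponding colours $\beta=\sqrt{q/p}$ and $\alpha=-\sqrt{p/q}$. Then $\nu$ has mean $0$ and variance $1$. Interpolating in one variable at a time extends $A_k$ uniquely from $\{\alpha,\beta\}^k$ to a polynomial that is affine in each variable:
\[
  A_k(x_1,\ldots,x_k)=\sum_{S\subseteq\{1,\ldots,k\}}a_{k,S}\prod_{i\in S}x_i .
\]
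Define
\[
  \varphi(s)=\sum_{k\geq0}\chi(k)\sum_{S\subseteq\{1,\ldots,k\}}a_{k,S}^2\,s^{|S|}.
\]
Suppose that $Y_1,Y_2,\ldots$ are bounded and i.i.d.\ with mean $0$, and independent of $K$. The products $\prod_{i\in S}Y_i$ are orthogonal, with second moments $(\E Y_1^2)^{|S|}$. Conditioning on $K$ gives
\begin{equation}\label{eq:orth}
  \E\bigl[A_K(Y_1,\ldots,Y_K)^2\bigr]=\varphi\bigl(\E Y_1^2\bigr).
\end{equation}

\begin{lemma}\label{lem:phi}
The function $\varphi$ is a probability generating function with mean $m$, and it is not the identity.
\end{lemma}

\begin{proof}
Let $X_1,X_2,\ldots$ be i.i.d.\ with law $\nu$ and independent of $K$. Since $A_K(X_1,\ldots,X_K)$ has law $\nu$, equation \eqref{eq:orth} gives $\varphi(1)=1$. The coefficients of $\varphi$ are nonnegative, so it is a probability generating function.

Since $A_k$ is affine in $x_i$, the derivative $\partial_iA_k$ equals the change in $A_k$ as $x_i$ moves from $\alpha$ to $\beta$, divided by $\beta-\alpha$. At a point of $\Sigma^k$, it is therefore $\pm1$ if the $i$th child is pivotal and $0$ if not. By orthogonality again,
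\[
  \P[\text{the $i$th child of $R$ is pivotal}\mid K=k]
  =\E\bigl[\partial_iA_k(X_1,\ldots,X_k)^2\bigr]=\sum_{S\ni i}a_{k,S}^2 .
\]
Summing over $i$ and averaging over $k$ gives $m=\sum_k\chi(k)\sum_S|S|\,a_{k,S}^2$, which is the mean of $\varphi$.

Finally, suppose that $\varphi$ is the identity, and choose $k\geq2$ with $\chi(k)>0$. Then $a_{k,S}=0$ unless $|S|=1$, so by symmetry $A_k=c(x_1+\cdots+x_k)$ for some $c$. On $\Sigma^k$, this function either vanishes identically or takes $k+1\geq3$ values. Neither is possible, since its values lie in $\{\alpha,\beta\}$.
\end{proof}

\begin{prop}\label{prop:identity}
For every $n\geq0$, we have $e_n=1-\varphi^{\circ n}(0)$.
\end{prop}

\begin{proof}
For a fixed tree $t$, colour $L_n(t)$ independently according to $\nu$, apply the automaton, and let $h_n(t)$ be the expected colour of the root. By (ii) and (iii), $h_n(T)=\E[\omega(R)\mid T|_n]$. Hence
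\[
  \E\, h_n(T)=0\qquad\text{and}\qquad e_n=1-\E\bigl[h_n(T)^2\bigr].
\]
When level $n+1$ of a fixed tree is coloured independently, the children of the root receive independent colours. As $A_k$ is affine in each variable, we can take expectations inside it to get
\[
  h_{n+1}(T)=A_K\bigl(h_n(T_1),\ldots,h_n(T_K)\bigr).
\]
Given $K$, the arguments on the right are independent copies of $h_n(T)$, which is bounded and has mean $0$. By \eqref{eq:orth},
\[
  \E\bigl[h_{n+1}(T)^2\bigr]=\varphi\bigl(\E\bigl[h_n(T)^2\bigr]\bigr).
\]
Since $h_0=0$, it follows that $\E[h_n(T)^2]=\varphi^{\circ n}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:interp} and Proposition~\ref{prop:identity}, $\nu$ is interpretable if and only if $\varphi^{\circ n}(0)\to1$. By Lemmas~\ref{lem:ext} and~\ref{lem:phi}, this happens if and only if $m\leq1$. By Lemma~\ref{lem:radius}, the last condition says that the pivot tree is subcritical or critical. Uniqueness is part of Lemma~\ref{lem:interp}.
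\end{proof}

\begin{remark}
Proposition~\ref{prop:identity} also measures how badly a rogue fixed point fails. Letting $n\to\infty$, the fraction of the variance of $\omega(R)$ that the whole tree leaves unexplained is the survival probability of a branching process with generating function $\varphi$.
\end{remark}

\section{More than two states}\label{sec:many}

Here we need only the standard device of resampling one coordinate at a time.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Regard $\Sigma$ as a subset of $[0,1]$, and condition on $T|_n$. Let $\ell=\ell_n(T)$, and let $F\colon\Sigma^\ell\to\Sigma$ give the colour of the root in terms of the colours at level $n$. Take independent vectors $X,X'$ with law $\nu^{\otimes\ell}$. Each vector $W_i=(X'_1,\ldots,X'_i,X_{i+1},\ldots,X_\ell)$ has this law too. If $F(W_{i-1})\neq F(W_i)$, then the $i$th vertex of level $n$ is pivotal for the colouring $W_{i-1}$. Thus
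\begin{align*}
  \operatorname{Var}F(X)=\tfrac12\E\bigl[(F(X)-F(X'))^2\bigr]
  &\leq\P\bigl[F(W_0)\neq F(W_\ell)\bigr]\\
  &\leq\sum_{i=1}^{\ell}\P\bigl[F(W_{i-1})\neq F(W_i)\bigr]
  \leq\E\bigl[\ell_n(\Tpiv)\bigmid T|_n\bigr].
\end{align*}
Averaging over $T|_n$ gives $e_n\leq\E\,\ell_n(\Tpiv)$. The right side is at most the largest row sum of the $n$th power of the mean matrix, which tends to $0$ in the subcritical case. Lemma~\ref{lem:interp} completes the proof.
\end{proof}

\section{Application to Spencer's question}\label{sec:app}

We recover the answer given in \cite[Example~5.5]{JPS}. Let $g(x)=1-e^{-x}(1+x)$. Under the substitution $x=\lambda p$, the positive solutions of \eqref{eq:two} correspond to the solutions of $x/g(x)=\lambda$. A child is pivotal exactly when one, and only one, of its siblings has the state of probability $p$. Hence
\[
  m=\lambda xe^{-x}=\frac{xg'(x)}{g(x)}=\frac{x^2}{e^x-1-x}.
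\]
Expanding the denominator as a power series shows that the last expression decreases strictly from $2$ to $0$ on $(0,\infty)$. The logarithmic derivative of $x/g(x)$ is $(1-m)/x$. So $x/g(x)$ decreases from $\infty$ to its minimum $\lambdacrit$ while $m>1$, and then increases to $\infty$ while $m<1$. For $\lambda>\lambdacrit$, the middle solution of \eqref{eq:two} therefore has $m>1$ and is rogue, and the largest has $m<1$ and is interpretable.

\section{Further questions}\label{sec:further}

The recursion in Proposition~\ref{prop:identity} involves a single number because the centred functions on a two-point set form a one-dimensional space. With more states it involves covariance matrices, and we have not treated the critical and supercritical cases there. In particular, we have not reproved \cite[Proposition~3.1]{JPS}, which supplements Theorem~\ref{thm:many} with some critical cases. Is there an extinction criterion for the matrix recursion that decides interpretability for every finite $\Sigma$?

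\end{document}
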